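\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\red}{\mathrm{red}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Smooth subalgebras and delocalized traces\\ beyond hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A dense subalgebra of a $C^*$-algebra is called smooth if it is closed under holomorphic functional calculus. It has the $K$-theory of the ambient algebra but may carry many more bounded traces. For a discrete group $\Gamma$ the basic candidates are the delocalized traces
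\[
\tau_C(a)=\sum_{g\in C}a(g),\qquad a\in\C\Gamma,
\]
one for each conjugacy class $C$. Whether they extend to a smooth subalgebra of $C^*_r(\Gamma)$ is the analytic question behind Lott's delocalized $L^2$-invariants \cite{Lo}.

The answer is positive for classes of polynomial growth, see \cite{XY}. For classes of exponential growth the fundamental result is due to Puschnigg \cite{Pu}. For word-hyperbolic $\Gamma$ he constructs a smooth subalgebra, an increasing union of Banach algebras, on which all $\tau_C$, and more generally all tempered class functions, are bounded. Chen, Wang, Xie and Yu \cite{CWXY} extend delocalized cyclic cocycles of polynomial growth to a version of this algebra. Nowak, Pooya, Raum and Skalski \cite{NPRS} carry the construction over to right-angled Hecke algebras of hyperbolic type. These results rest on a quasiderivation whose Leibniz estimate comes from hyperbolicity. We know of no earlier extension theorem for right-angled Artin groups or mapping class groups in general.

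In this paper we prove such a theorem. Let $\mathcal C$ be the class of finitely generated groups having a finite index subgroup which embeds in a finite direct product of
\begin{itemize}
\item word-hyperbolic groups,
\item mapping class groups of orientable surfaces of finite type,
\item finitely generated groups of subexponential growth.
\end{itemize}
Nothing is assumed about the distortion of the embedding. The class contains the braid groups and the right-angled Artin groups \cite{Ko}. It therefore contains all finitely generated virtually special groups, among them the Coxeter groups \cite{HW}. For every $\Gamma\in\mathcal C$ we construct a smooth Banach subalgebra of $C^*_r(\Gamma)$ on which all tempered class functions and all delocalized cyclic cocycles of polynomial growth are bounded (Theorem \ref{main}, Corollary \ref{traces}). Polynomial weights may be replaced by any prescribed subexponential weight.

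One would now like to have the same statement for all CAT(0) groups, or for all groups with the rapid decay property. We show that both statements are false, even for cubical groups. There is a compact nonpositively curved cube complex whose fundamental group has a conjugacy class $C$ such that $\tau_C$ extends to no smooth subalgebra (Theorem \ref{counter}). So the extension theorem holds for virtually special cube complexes and fails for general ones.

The positive result comes from a counting argument. We repeat a product $s_1\cdots s_m$ several times, close it up to a polygon by means of a conjugator, and approximate the polygon by a finite cube complex. Parallel edges of this complex represent almost the same group element. Outside a small exceptional set, each such element can be read off from two different members of the list consisting of $s_1,\dots,s_m$ and the conjugacy class. The Cauchy--Schwarz inequality then gives a bound by $\ell^2$-norms. Cutting at medians and applying Cauchy--Schwarz is the method of the proofs of rapid decay in \cite{Ha,CR,BM,Bo2}. The Banach algebra is a weighted variant of the minimal subalgebras of \cite[Section 4]{Pu}. Growth rates of class functions on powers have been studied, for other purposes, in \cite{MdlS,dlS}.

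The counterexample uses a lattice in a product of two trees in which parallel edges represent very different elements. Its relations are those of affine maps over a finite field. Such relations are familiar from bireversible automata \cite{GM,BDR,SS}.

Our algebras are not claimed to be unconditional, and we do not generalize the decomposition of cyclic complexes in \cite[Section 6.2]{Pu}. We also leave open the case of lattices in simple Lie groups of higher rank.

\section{Special coarse medians}

\subsection{Coarse medians}

Groups are finitely generated and carry a left invariant word metric $d$. We write $|g|=d(1,g)$ and $B_r=\{g:|g|\le r\}$, and we fix $\beta>0$ with $\#B_r\le e^{\beta r}$.

A finite median algebra is the vertex set of a finite CAT(0) cube complex. Its walls are the partitions defined by hyperplanes. Two walls are transverse if all four intersections of their halves are nonempty, and the rank is the largest number of pairwise transverse walls. A geodesic edge path crosses each wall separating its endpoints once, and crosses no other wall.

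\begin{definition}[\cite{Bo1}]\label{cm}
An {\bf invariant coarse median} of rank at most $\nu$ on $\Gamma$ is a left equivariant Lipschitz map $\mu:\Gamma^3\to\Gamma$ with the following property. For each $N$ there is $h(N)$ such that every $A\subset\Gamma$ with $\#A\le N$ admits a finite median algebra $\Pi$ of rank at most $\nu$ and maps $\pi:A\to\Pi$, $\lambda:\Pi\to\Gamma$ with
\[
d(a,\lambda\pi a)\le h(N),\qquad
d\bigl(\lambda\mu_\Pi(v,v',v''),\,\mu(\lambda v,\lambda v',\lambda v'')\bigr)\le h(N)
\]
for all $a\in A$ and $v,v',v''\in\Pi$.
\end{definition}

We always take $\Pi$ to be generated by $\pi(A)$, so that $\#\Pi$ is bounded in terms of $N$. Coarse intervals are defined by
\[
[a,b]_\kappa=\{g\in\Gamma:\ d(g,\mu(a,b,g))\le\kappa\}.
\]

\begin{theorem}[Bowditch]\label{bow}
Let $\Gamma$ carry a coarse median of finite rank.
\begin{itemize}
\item[a)] For each $\kappa$, the cardinality of $[a,b]_\kappa$ is bounded by a polynomial in $d(a,b)$; see \cite{Bo2} and also \cite{NWZ}.
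\item[b)] There is $K_0$, depending only on the rank and the Lipschitz constant of $\mu$, such that the metric of every asymptotic cone of $\Gamma$ is $K_0$-bi-Lipschitz to a median metric inducing the limit median; see \cite{Bo2,Bo3}.
\end{itemize}
\end{theorem}

\begin{lemma}\label{chain}
There is a constant $K$ with the following property. For all $N,\kappa$ there is $c$ such that
\[
\sum_{i<N}d(b_i,b_{i+1})\le K\,d(b_0,b_N)+c
\]
whenever $b_i\in[b_0,b_{i+1}]_\kappa$ for $0\le i<N$.
\end{lemma}

\begin{proof}
Put $K=K_0^2+1$. If the claim fails for some $N,\kappa$, there are chains violating it with $c\to\infty$. Rescale each by its total length and pass to an asymptotic cone. We obtain a chain of total length $1$ whose endpoints have distance at most $1/K$. In the median metric $b_i$ lies between $b_0$ and $b_{i+1}$, so the lengths of the steps add up to the distance of the endpoints. Hence $1\le K_0^2/K$, a contradiction.
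\end{proof}

\begin{definition}\label{tame}
A {\bf $\kappa$-rectangle} is a quadruple $(y_i)_{i\in\Z/4}$ with $y_i\in[y_{i-1},y_{i+1}]_\kappa$ for all $i$. The coarse median is {\bf special} if for each $\kappa$ there is $\kappa'$ such that every $\kappa$-rectangle satisfies
\begin{equation}\label{special}
y_4^{-1}y_3\in B_{\kappa'}\,y_1^{-1}y_2\,B_{\kappa'}.
\end{equation}
A group is {\bf tame} if it has a special invariant coarse median of finite rank, and there is $L$ such that any conjugate elements $g,g'$ satisfy $g=ug'u^{-1}$ for some $u$ with $|u|\le L(|g|+|g'|)$.
\end{definition}

\subsection{Examples}

Let $y_1,\dots,y_4$ be points of a $\delta$-hyperbolic space whose Gromov products $(y_{i-1}|y_{i+1})_{y_i}$ are at most $\kappa$. Write $d_{ij}=d(y_i,y_j)$. Adding the four hypotheses gives $d_{13}+d_{24}\ge d_{12}+d_{23}+d_{34}+d_{14}-4\kappa$. The four point condition then yields
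\begin{equation}\label{thin}
\min(d_{12}+d_{34},\ d_{14}+d_{23})\le4\kappa+2\delta.
\end{equation}

\begin{lemma}\label{hyp}
Word-hyperbolic groups are tame. If $G$ is tame and $F$ is finite, then $G\wr F=G^F\rtimes F$ is tame.
\end{lemma}

\begin{proof}
In a hyperbolic group, an equivariant choice of centres of triangles is a coarse median of rank one \cite{Bo1}. Either alternative in \eqref{thin} implies \eqref{special}. The bound on conjugators is \cite[7.4]{Gr}.

The coordinatewise median on $G^F$ is special and commutes with $F$. So
\[
\mu((g,f),(g',f'),(g'',f''))=(\mu(g,g',g''),f)
\]
is a special invariant coarse median on $G\wr F$. Let $(g,f)$ and $(g',f')$ be conjugate. After conjugating one of them by an element of $F$, we may assume that $f=f'$ and that the conjugator $u$ lies in $G^F$. Along a cycle of $f$ of length $l$, the conjugacy equation reads $g_i=u_ig_i'u_{i+1}^{-1}$ for $i\in\Z/l$. Thus $u_1$ conjugates $g_1'\cdots g_l'$ to $g_1\cdots g_l$. Replace $u_1$ by a conjugator of linearly bounded length and put $u_{i+1}=g_i^{-1}u_ig_i'$. This gives a solution of linearly bounded length.
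\end{proof}

Now let $G$ be the mapping class group of a connected orientable surface of finite type. In the sporadic cases $G$ is virtually free, and we exclude them. A domain is an essential connected subsurface $W$, possibly an annulus or the whole surface, but not a pair of pants. Fix a marking $\mathfrak m$. Let $\pi_W(g)$ be the projection of $g\mathfrak m$ to the curve graph of $W$, and let $d_W$ be the resulting distance. A multicurve cuts $W$ if its projection to $W$ is nonempty. We use the following standard facts.
\begin{itemize}
\item[(M1)] The curve graphs are uniformly hyperbolic. The maps $\pi_W$ are uniformly coarsely Lipschitz and satisfy $\pi_{gW}(gh)=g\pi_W(h)$. A bound on $\sup_Wd_W(g,h)$ gives a bound on $d(g,h)$ \cite{MM}.
\item[(M2)] If $\partial V$ cuts $W$ and $d_V(g,h)$ exceeds a fixed constant, then $\pi_W(\partial V)$ is uniformly close to every geodesic from $\pi_W(g)$ to $\pi_W(h)$. This combines the bounded geodesic image theorem \cite{MM} and Behrstock's inequality \cite{Be}.
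\item[(M3)] If $\pi_W(g)$ is within a bounded distance of $\pi_W(\Delta)$ for all $W$ cut by a multicurve $\Delta$, then $g\mathfrak m$ is within a bounded distance of a marking whose base contains $\Delta$ \cite[Section 3]{BKMM}.
\item[(M4)] There is an invariant coarse median of finite rank on $G$ whose image under each $\pi_W$ is uniformly close to the centre of the projected triangle \cite{BM,Bo1}.
\end{itemize}

\begin{prop}\label{mcg}
Mapping class groups are tame.
\end{prop}

\begin{proof}
The linear bound on conjugators is Tao's theorem \cite{Ta}. Let $(y_i)$ be a $\kappa$-rectangle. The sign $\approx$ means that a distance is bounded in terms of $\kappa$ and the surface. By (M4) and \eqref{thin}, every domain $W$ satisfies at least one of
\begin{align}
\pi_Wy_1&\approx\pi_Wy_4\quad\text{and}\quad\pi_Wy_2\approx\pi_Wy_3,\label{alt1}\\
\pi_Wy_1&\approx\pi_Wy_2\quad\text{and}\quad\pi_Wy_4\approx\pi_Wy_3.\label{alt2}
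\end{align}
Fix $T$ large compared with these bounds and with the constants in (M2). Put
\[
\mathcal U=\{W:d_W(y_1,y_2)>T\},\qquad\mathcal V=\{W:d_W(y_1,y_4)>T\}.
\]
These sets are disjoint. With larger bounds, \eqref{alt1} holds for all $W\notin\mathcal V$ and \eqref{alt2} holds for all $W\notin\mathcal U$.

Any $U\in\mathcal U$ and $V\in\mathcal V$ are disjoint subsurfaces. Indeed, suppose that $\partial V$ cuts $U$. Both $d_V(y_1,y_4)$ and $d_V(y_2,y_3)$ are large. By (M2) and \eqref{alt1}, $\pi_U(\partial V)$ is close to both $\pi_Uy_1$ and $\pi_Uy_2$, with bounds independent of $T$. This contradicts the choice of $T$. Symmetrically, $\partial U$ does not cut $V$.

Let $\Delta$ be the boundary multicurve of the subsurface filled by the members of $\mathcal V$; an annular component contributes its core. Call a component of the complement of $\Delta$ inner if it belongs to the filled subsurface, and outer otherwise. Every domain is of exactly one of four kinds: it is cut by $\Delta$, it is an annulus about a curve of $\Delta$, or it lies non-peripherally in an inner or in an outer component. Members of $\mathcal V$ are neither outer nor cut by $\Delta$. A domain which is inner or cut by $\Delta$ meets some member of $\mathcal V$ essentially, and so is not in $\mathcal U$.

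If $\Delta$ cuts $W$, then $W$ lies in no member of $\mathcal V$. Hence $\partial V$ cuts $W$ for some $V\in\mathcal V$. Since $W\notin\mathcal U\cup\mathcal V$ and $\partial V$ is disjoint from $\Delta$, (M2) gives
\begin{equation}\label{cut}
\pi_Wy_i\approx\pi_W(\Delta),\qquad i=1,\dots,4.
\end{equation}

Left translation does not affect \eqref{special}. So we may assume that $\Delta$ belongs to a fixed finite list. Let $H_{\rm in}$ be generated by the twists about the curves of $\Delta$ and the mapping classes supported in inner components. Define $H_{\rm out}$ likewise. These groups commute, and $H=H_{\rm in}H_{\rm out}$ has finite index in the stabilizer of $\Delta$. Thus $H$ has finitely many orbits on the markings whose base contains $\Delta$. By \eqref{cut} and (M3), each $y_i$ is close to $H$. After translating by an element of $H$ we have $y_1\approx1$.

Note that $\pi_W(h)\approx\pi_W(\Delta)$ for $h\in H$ and $W$ cut by $\Delta$. Moreover, $H_{\rm in}$ acts with uniformly bounded displacement on the curve graphs of outer domains, and $H_{\rm out}$ does so on those of inner domains.

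Write $y_4\approx\phi\phi'$ with $\phi\in H_{\rm in}$ and $\phi'\in H_{\rm out}$. By moving a multitwist from $\phi'$ to $\phi$, we arrange that $\pi_W\phi'\approx\pi_W1$ for the annuli about $\Delta$. The same relation holds for inner domains and domains cut by $\Delta$, by the previous paragraph. For outer $W$ we have $W\notin\mathcal V$, so
\[
\pi_W\phi'\approx\pi_W(\phi\phi')\approx\pi_Wy_4\approx\pi_Wy_1\approx\pi_W1.
\]
By (M1), $\phi'\approx1$, so $y_4\approx\phi$. In the same way $y_2\approx\psi$ for some $\psi\in H_{\rm out}$.

We claim that $\pi_Wy_3\approx\pi_W(\phi\psi)$ for all $W$. If $\Delta$ cuts $W$, use \eqref{cut}. If $W$ is inner, then
\begin{equation}\label{last}
\pi_W(\phi\psi)\approx\pi_W\phi\approx\pi_Wy_4\approx\pi_Wy_3,
\end{equation}
because $\phi\psi=\psi\phi$ and $W\notin\mathcal U$. Outer domains are symmetric. Finally, let $W$ be an annulus about $\Delta$. By symmetry assume $W\notin\mathcal U$. Then $\pi_W\psi\approx\pi_W1$. Applying $\phi$, which preserves $W$, gives \eqref{last} again.

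So $y_3\approx\phi\psi$ by (M1). Therefore $y_4^{-1}y_3$ and $y_1^{-1}y_2$ both equal $\psi$ up to bounded factors on the left and on the right.
\end{proof}

\section{Convolution estimates on conjugacy classes}

For a function $f$ on $\Gamma$ put
\[
\|f\|_\cl=\Bigl(\sum_C\Bigl(\sum_{g\in C}|f(g)|\Bigr)^2\Bigr)^{1/2},
\]
where $C$ runs over the conjugacy classes. Clearly $\|f\|_2\le\|f\|_\cl\le\|f\|_1$.

\begin{definition}\label{cd}
The group $\Gamma$ has {\bf conjugacy decay} if there is $D>0$ such that for every integer $J\ge2$ there is $c_J\ge1$ with
\begin{equation}\label{CD}
\|f_1*\dots*f_{J^2}\|_\cl\le c_J\,e^{DJr}\prod_{i=1}^{J^2}\|f_i\|_2
\end{equation}
for all $r\ge0$ and all functions $f_i\ge0$ supported in $B_r$.
\end{definition}

The trivial estimate has an exponent of order $J^2r$. The gain of a factor $J$ will come from the following form of Finner's inequality \cite{Fi}.

\begin{lemma}\label{finner}
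Let $\Omega$ be a finite set, and let $s_0,\dots,s_m$ and $p_\xi$, $\xi\in E$, be finitely many maps $\Omega\to\Gamma$. Suppose that two distinct indices $i$ are attached to each $\xi$, and that for both of them $p_\xi$ takes at most $Q$ values on every fibre of $s_i$. Suppose also that the fibres of $(p_\xi)_{\xi\in E}$ have at most $M$ elements. Then
\[
\sum_{\omega\in\Omega}\ \prod_{i=0}^mf_i(s_i(\omega))\le M\,Q^{\#E}\prod_{i=0}^m\|f_i\|_2
\]
for all functions $f_i\ge0$.
\end{lemma}

\begin{proof}
Let $E_i$ be the set of those $\xi$ to which $i$ is attached. For $q\in\Gamma^{E_i}$ let $F_i(q)$ be the maximum of $f_i(s_i(\omega))$ over all $\omega$ with $(p_\xi(\omega))_{\xi\in E_i}=q$. Put $F_i(q)=0$ if there is no such $\omega$. Then $\|F_i\|_2^2\le Q^{\#E_i}\|f_i\|_2^2$, and the left hand side is at most
\[
M\sum_{q\in\Gamma^E}\prod_iF_i(q|_{E_i}).
\]
Each coordinate of $q$ occurs in exactly two factors. Applying Cauchy--Schwarz to one coordinate after another bounds the sum by $\prod_i\|F_i\|_2$. Finally, $\sum_i\#E_i=2\#E$.
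\end{proof}

\begin{theorem}\label{decay}
Tame groups have conjugacy decay.
\end{theorem}

\begin{proof}
Fix $J$ and put $m=J^2$. The letter $c$ denotes constants which may depend on $J$, but not on $r$ or on the group elements considered. The constants $\beta,\nu,K,L$ do not depend on $J$.

Choose an element of minimal length in each conjugacy class. For $\omega=(s_1,\dots,s_m)\in B_r^m$ let $s_0=s_0(\omega)$ be the chosen representative of the class of $s_1\cdots s_m$. By duality it suffices to prove
\begin{equation}\label{dual}
\sum_{\omega\in B_r^m}\ \prod_{i=0}^mf_i(s_i)\le c\,(1+r)^c\,e^{\beta(2\nu+4KL)Jr}\prod_{i=0}^m\|f_i\|_2
\end{equation}
for all $f_0,\dots,f_m\ge0$. The choices below are made once for each $\omega$.

\medskip\noindent{\it Step 1: the polygon.}
Write $s_1\cdots s_m=us_0u^{-1}$ with $|u|\le2Lmr$. Extend $s_1,\dots,s_m$ periodically to all positive indices, and put
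\[
y_t=s_1\cdots s_t\quad(0\le t\le Jm),\qquad z=u,\qquad z'=us_0^J=y_{Jm}u.
\]
Consider the closed polygon with vertices $y_0,\dots,y_{Jm},z',z$. The pair $(y_{t-1},y_t)$ is called side $t$. Its colour is the residue of $t$ in $\{1,\dots,m\}$. The side $(z,z')$ has colour $0$. The two connecting sides $(y_0,z)$ and $(y_{Jm},z')$ have length $|u|$ and carry no colour.

Apply Definition \ref{cm} to the vertices, obtaining $\Pi,\pi,\lambda$ with $\#\Pi\le c$. A wall crosses a side if it separates the images of its endpoints under $\pi$. Every wall crosses an even number of sides.

The label of an oriented edge $(v,v')$ of $\Pi$ is $\lambda(v)^{-1}\lambda(v')$. Two edges dual to the same wall are opposite sides of a rectangle in $\Pi$, which $\lambda$ maps to a $c$-rectangle. By \eqref{special}, their labels $p,p'$ satisfy
\begin{equation}\label{parallel}
p'\in B_c\,p^{\pm1}B_c.
\end{equation}
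Let $|W|$ be the largest length of a label of an edge dual to the wall $W$.

Suppose that $W$ crosses a side of colour $j\ge1$. A geodesic edge path joining the images of the endpoints of this side contains an edge dual to $W$. By invariance of $\mu$, its label is $g^{-1}g'$ with $g,g'\in[1,s_j]_c$. For colour $0$ the same holds with $[1,s_0^J]_c$. Theorem \ref{bow}\,a) and \eqref{parallel} now give:

\smallskip
$(*)$ {\it The labels of all edges dual to walls crossing a side of colour $j$ lie in a set which depends only on $s_j$ and has at most $c(1+r)^c$ elements.}

\medskip\noindent{\it Step 2: exceptional walls.}
Let $W$ cross side $t$. Call $W$ {\it shared} if it crosses a side of another colour, and {\it single} if it crosses no other coloured side. In the remaining case call $W$ {\it periodic}. It then crosses several coloured sides, all of the same colour.

A single wall must cross a connecting side. Apply Lemma \ref{chain} to geodesic edge paths along the two connecting sides, and use \eqref{parallel}. This gives
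\[
\sum_{W\text{ single}}|W|\le2K|u|+c\le4KLmr+c.
\]
Divide the sides $1,\dots,Jm$ into $J$ periods of $m$ consecutive sides. A single wall belongs to only one period. So we can fix a period whose single walls satisfy
\begin{equation}\label{single}
\sum|W|\le\ell_0:=4KLJr+c.
\end{equation}

Call a side of this period {\it bad} if a periodic wall crosses it. We claim that at most $2\nu J$ sides are bad. For each bad side $t$ choose a periodic wall $W_t$ crossing it. Choose also $k_t$ with $0<|k_t|<J$ such that $W_t$ crosses side $t+k_tm$ and no side strictly between $t$ and $t+k_tm$.

Let $t<t'$ be bad with $k_t=k_{t'}=k>0$. Then $t<t'<t+km<t'+km$. Consider the vertices
\[
y_{t-1},\quad y_t,\quad y_{t'},\quad y_{t+km}.
\]
The wall $W_t$ separates the middle two from the outer two. Among the sides $t,\dots,t+km$, the wall $W_{t'}$ crosses only $t'$. So it separates the first two vertices from the last two. Hence $W_t$ and $W_{t'}$ are transverse. If $k<0$, the same argument applies to $t+km$, $t'+km$ and $-k$. Each value of $k$ therefore occurs at most $\nu$ times, which proves the claim.

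\medskip\noindent{\it Step 3: counting.}
For each side of the chosen period which is not bad, choose a geodesic edge path in $\Pi$ between the images of its endpoints. If the side has colour $i$, let $p_{i,1},\dots,p_{i,n_i}$ be the labels along this path. Then $n_i\le c$ and
\begin{equation}\label{recover}
s_i\in B_c\,p_{i,1}\cdots p_{i,n_i}\,B_c.
\end{equation}
The type of $\omega$ consists of the following data: the colours of the bad sides; the numbers $n_i$; the set $E$ of pairs $(i,l)$ whose wall is shared; and, for each $(i,l)\in E$, a colour $j\ne i$ of a side crossed by this wall. There are at most $c$ types.

Let $\Omega$ be the set of tuples of a fixed type. Attach the indices $i$ and $j$ to $(i,l)\in E$. By $(*)$, the first hypothesis of Lemma \ref{finner} holds with $Q=c(1+r)^c$.

Suppose now that the labels indexed by $E$ are given. By \eqref{recover}, the tuple $\omega$ is determined up to $c$ possibilities by the elements $s_i$ of the bad colours and the labels of the single walls. The former have at most $e^{2\nu J\beta r}$ possible values. The latter are at most $c$ elements of total length at most $\ell_0$, by \eqref{single}. They have at most $(1+\ell_0)^ce^{\beta\ell_0}$ possible values. So the second hypothesis holds with
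\[
M=c(1+r)^ce^{\beta(2\nu+4KL)Jr}.
\]
Lemma \ref{finner}, summed over the types, gives \eqref{dual}.
\end{proof}

\begin{cor}\label{class}
Every group in $\mathcal C$ has conjugacy decay.
\end{cor}

\begin{proof}
Groups of subexponential growth have conjugacy decay, because $\|f_i\|_1\le(\#B_r)^{1/2}\|f_i\|_2$.

The property passes from $G$ to a finitely generated subgroup $H$. Indeed, the $r$-ball of $H$ lies in a ball of $G$ of radius $O(r)$. Each class of $H$ lies in one class of $G$, so the norm $\|\cdot\|_\cl$ of $H$ is dominated by that of $G$.

The property passes to a product $G\times G'$. Write \eqref{CD} in its dual form, with a function $f_0$ on conjugacy classes. Apply it in $G$ with all $G'$-coordinates fixed, and then in $G'$ to the resulting partial $\ell^2$-norms.

Let $\Gamma\in\mathcal C$. Some normal subgroup $\Gamma_0$ with finite quotient $F$ embeds in a product $\prod_lG_l$ of groups of the three listed kinds. The Kaloujnine--Krasner embedding gives
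\[
\Gamma\hookrightarrow\Gamma_0\wr F\hookrightarrow\prod_l(G_l\wr F).
\]
Each factor either has subexponential growth or is tame, by Lemma \ref{hyp} and Proposition \ref{mcg}. Now apply Theorem \ref{decay}.
\end{proof}

\section{The smooth subalgebra}

In this section $\Gamma$ has conjugacy decay, and $\|\cdot\|_\red$ is the norm of $C^*_r(\Gamma)$. Put
\[
\psi(\ell)=\inf_{J\ge2}\Bigl(\log c_J+\frac{2D\ell}J+DJ\sqrt\ell\Bigr).
\]
This function is nonnegative, nondecreasing and concave, and $\psi(\ell)/\ell\to0$. In particular it is subadditive.

\begin{definition}
A {\bf monomial} $\alpha$ is a nonempty finite sequence of pairs $(a_i,R_i)$, where $R_i\ge1$ is an integer and $a_i\in\C\Gamma$ is supported in $B_{R_i}$. We put
\[
\bar\alpha=a_1\cdots a_n,\qquad\ell(\alpha)=\sum_iR_i,\qquad R(\alpha)=\max_iR_i,\qquad\|\alpha\|=\prod_i\|a_i\|_\red.
\]
\end{definition}

\begin{lemma}\label{mono}
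For each $k\ge0$ there is $A_k$ such that all monomials $\alpha_0,\dots,\alpha_k$ satisfy
\[
\bigl\||\bar\alpha_0|*\dots*|\bar\alpha_k|\bigr\|_\cl\le A_k\,e^{\psi(\ell)+\beta R^2}\prod_j\|\alpha_j\|,
\]
where $\ell=\sum_j\ell(\alpha_j)$ and $R=\max_jR(\alpha_j)$.
\end{lemma}

\begin{proof}
Since $\|a_i\|_1\le e^{\beta R_i}\|a_i\|_\red$, the left hand side is at most $e^{\beta\ell}\prod_j\|\alpha_j\|$. This suffices if $\ell\le R^2$ or if $\ell$ is bounded in terms of $k$. So let $\ell$ be large and $R<\sqrt\ell$.

Let $m=J^2\ge2k+2$. Cut each $\alpha_j$ into consecutive blocks, closing a block as soon as its length reaches $2\ell/m$. There are at most $m/2$ closed blocks and at most $k+1$ remainders. Add copies of the unit to get exactly $m$ blocks. The product over a block is supported in the ball of radius $2\ell/m+\sqrt\ell$. Its $\ell^2$-norm is at most the product of the $C^*$-norms of its factors. So \eqref{CD}, applied to the absolute values of the blocks, bounds the left hand side by
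\[
c_J\exp\bigl(2D\ell/J+DJ\sqrt\ell\bigr)\prod_j\|\alpha_j\|.
\]
Each term in the definition of $\psi$ grows linearly, while $\psi$ is sublinear. For large $\ell$, omitting the finitely many $J$ with $J^2<2k+2$ therefore does not change the infimum.
\end{proof}

We come to the main theorem. For $b\in C^*_r(\Gamma)$ we write $b(g)$ for its Fourier coefficients.

\begin{theorem}\label{main}
Let $\Gamma$ belong to $\mathcal C$, or more generally have conjugacy decay. Let $\rho:[0,\infty)\to[0,\infty)$ be nondecreasing with $\rho(t)/t\to0$. Then there is a Banach $*$-algebra $\cB_\rho$, contractively included in $C^*_r(\Gamma)$ and containing $\C\Gamma$ densely, with the following properties.
\begin{itemize}
\item[a)] $\cB_\rho$ is closed under holomorphic functional calculus in $C^*_r(\Gamma)$.
\item[b)] For all $k\ge0$ and $b_0,\dots,b_k\in\cB_\rho$,
\begin{equation}\label{multi}
\sum_C\Bigl(\sum_{g_0\cdots g_k\in C}\ \prod_{j=0}^ke^{\rho(|g_j|)}|b_j(g_j)|\Bigr)^2\le A_k^2\prod_{j=0}^k\|b_j\|_{\cB_\rho}^2.
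\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
Replace $\rho$ by its least concave majorant, which is still sublinear, and put $\chi=\psi+\rho$. Give a monomial the weight
\[
w(\alpha)=\exp\bigl(\chi(\ell(\alpha))+\beta R(\alpha)^2\bigr)\,\|\alpha\|.
\]
The weight is submultiplicative under concatenation and dominates $\|\bar\alpha\|_\red$. Let $\cB_\rho$ consist of all sums $b=\sum_n\bar\alpha_n$ in $C^*_r(\Gamma)$ with $\sum_nw(\alpha_n)<\infty$. Define $\|b\|_{\cB_\rho}$ as the infimum of $\sum_nw(\alpha_n)$ over all such representations. This is a submultiplicative $*$-invariant norm dominating $\|b\|_\red$. Absolutely convergent series converge, so it is complete. Finite sums are dense.

For b), let first $b_j=\bar\alpha_j$. Then $|g_j|\le\ell(\alpha_j)$ on the support of $b_j$. By Lemma \ref{mono} and the subadditivity of $\psi$, the square root of the left hand side of \eqref{multi} is at most $A_k\prod_jw(\alpha_j)$. The general case follows from $|b(g)|\le\sum_n|\bar\alpha_n(g)|$ and Minkowski's inequality.

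For a), let $b\in\cB_\rho$ and $\varepsilon>0$. Write $b=a+\sum_n\bar\alpha_n$ with $a\in\C\Gamma$ and $\sum_nw(\alpha_n)<\varepsilon$. Then $\|a\|_\red\le\|b\|_\red+\varepsilon$. Regard $a$ as a monomial with one entry $(a,R_0)$, and expand $b^N$. Consider a term in which $\alpha_{n_1},\dots,\alpha_{n_j}$ occur and the other $N-j$ factors are $a$. The weight does not depend on the order of the entries, so this term has weight at most
\[
e^{\chi(NR_0)+\beta R_0^2}\,\|a\|_\red^{N-j}\,w(\alpha_{n_1})\cdots w(\alpha_{n_j}).
\]
Summing over all terms gives
\[
\|b^N\|_{\cB_\rho}\le e^{\chi(NR_0)+\beta R_0^2}\,(\|b\|_\red+2\varepsilon)^N.
\]
As $\chi$ is sublinear and $\varepsilon$ is arbitrary,
\begin{equation}\label{radius}
\lim_{N\to\infty}\|b^N\|_{\cB_\rho}^{1/N}\le\|b\|_\red.
\end{equation}
If $b$ is invertible in $C^*_r(\Gamma)$, choose $a'\in\C\Gamma$ such that $1-a'b$ and $1-ba'$ have $C^*$-norm less than one. By \eqref{radius}, $a'b$ and $ba'$ are invertible in $\cB_\rho$, and hence so is $b$. Thus spectra in the two Banach algebras agree, which proves a).
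\end{proof}

\section{A cubical counterexample}

\subsection{A lattice in a product of two trees}

Fix a prime $p\ge5$. The indices $i,j$ run through $\{-3,\dots,3\}$. Put
\[
I_0=[-3,3],\quad I_{\pm1}=(-\infty,0],\quad I_{\pm2}=[0,\infty),\quad I_3=[-2,2],\quad I_{-3}=[-1,1].
\]
In the plane, draw the columns $\{i\}\times I_i$ and the rows $I_j\times\{j\}$. Call $(i,j)$ a {\bf junction} if $j$ is an endpoint of $I_i$ or $i$ is an endpoint of $I_j$. Up to order, the junctions are
\[
(0,\pm1),\quad(0,\pm2),\quad(0,\pm3),\quad(3,\pm2),\quad(-3,\pm1).
\]
By inspection, at every junction one line ends at an interior point of the other. Moreover, the two indices of a junction lie in different members of the partition $\{0\}$, $\{\pm3\}$, $\{\pm1,\pm2\}$.

Assign pairs of linear forms in $\F_p[X,Y]$ to the lines: $(P_i,Q_i)$ to column $i$ and $(P'_j,Q'_j)$ to row $j$.
\[
\begin{array}{c|cccc}
\text{index}&0&\pm3&\pm1&\pm2\\\hline
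\text{column}&(X+Y,X+2Y)&(X+3Y,X+4Y)&(X,Y)&(Y,X)\\
\text{row}&(X+Y,X+2Y)&(X+3Y,X+4Y)&(Y,X)&(X,Y)
\end{array}
\]
At a junction the four forms are pairwise non-proportional. Given $\gamma_{ij}\in\F_p^\times$, let $\mathcal R_{ij}$ be the set of $(u,v,u',v')\in\F_p^4$ satisfying
\begin{equation}\label{R}
Q'_j\,u+\gamma_{ij}P_i\,v=P'_j\,u'+\gamma_{ij}Q_i\,v'.
\end{equation}
If $(i,j)$ is not a junction, define $\mathcal R_{ij}$ by $u=u'$ and $v=v'$.

\begin{lemma}\label{labels}
One can choose the $\gamma_{ij}$ and elements $u_i(t),v_j(t)\in\F_p$, for $t=-\frac72,-\frac52,\dots,\frac72$, such that $u_i(t)\ne0$ exactly for $t\in I_i$, $v_j(t)\ne0$ exactly for $t\in I_j$, and
\[
\bigl(u_i(j-\tfrac12),\ v_j(i+\tfrac12),\ u_i(j+\tfrac12),\ v_j(i-\tfrac12)\bigr)\in\mathcal R_{ij}\qquad\text{for all }i,j.
\]
\end{lemma}

\begin{proof}
Consider a junction at which the row ends. Exactly one of $v,v'$ is to vanish. Then \eqref{R} can be solved for $\gamma_{ij}\ne0$ precisely when $Q'_ju-P'_ju'$ is a nonzero multiple of a specified one of $P_i,Q_i$. For $u\neq0$ this says that $u'/u$ equals a nonzero constant determined by the forms. Likewise, a junction at which the column ends prescribes a nonzero ratio $v'/v$.

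Label each line separately. Start with a nonzero value, multiply it by the prescribed ratio at each junction in the interior of the line, and keep it constant elsewhere on the line. Then solve for each $\gamma_{ij}$ at its own junction.
\end{proof}

Fix these choices. Let $\Lambda$ be the group with generators $a_i(u)$ and $b_j(v)$, for $u,v\in\F_p$, and relations
\[
a_i(u)\,b_j(v)=b_j(v')\,a_i(u'),\qquad(u,v,u',v')\in\mathcal R_{ij}.
\]
Each of the pairs $(u,v)$, $(u,v')$, $(u',v)$, $(u',v')$ parametrizes $\mathcal R_{ij}$ bijectively. So the presentation complex $Z$ is a square complex whose vertex link is the complete bipartite graph on the ends of the $a$-edges and the ends of the $b$-edges. Thus $Z$ is nonpositively curved and is covered by a product of two trees. The $a$-edges form a locally convex subcomplex, so the $a_i(u)$ freely generate a free subgroup of $\Lambda$.

\subsection{Relations at all scales}

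Let $k$ be a power of $p$. A form $\Phi$ of degree $k-1$ can be written uniquely as $\Phi=\sum_{l=1}^kw_lP_i^{l-1}Q_i^{k-l}$ with $w_l\in\F_p$. Put
\[
a_i[\Phi]=a_i(w_1)\cdots a_i(w_k),
\]
and define $b_j[\Phi]$ in the same way, using $P'_j,Q'_j$.

\begin{lemma}\label{frob}
If $(u,v,u',v')\in\mathcal R_{ij}$, then $a_i[u\Phi]\,b_j[v\Phi]=b_j[v'\Phi]\,a_i[u'\Phi]$ for all $\Phi$.
\end{lemma}

\begin{proof}
Away from the junctions the letters commute. At a junction, drop the indices. Using only the relations from $\mathcal R_{ij}$, we can rewrite any product $a[U]b[V]$ as $b[V']a[U']$. By \eqref{R}, these relations are satisfied by the matrices
\[
a(u)\mapsto\begin{pmatrix}P&u\\0&Q\end{pmatrix},\qquad
b(v)\mapsto\begin{pmatrix}P'&\gamma v\\0&Q'\end{pmatrix}.
\]
The upper right entries of $a[U]$ and $b[V]$ are $U$ and $\gamma V$. Hence
\begin{equation}\label{Rk}
Q'^kU+\gamma P^kV=P'^kU'+\gamma Q^kV'.
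\end{equation}
Since $P'^k$ and $Q^k$ are coprime of degree $k$, this equation determines the forms $U',V'$ of degree $k-1$. Raise \eqref{R} to the power $k$, using that $k$ is a power of $p$, and multiply by $\Phi$. This shows that $(u\Phi,v\Phi,u'\Phi,v'\Phi)$ satisfies \eqref{Rk}.
\end{proof}

\begin{prop}\label{relation}
There are maps $g_1,\dots,g_{28}:\F_p\to\Lambda$ such that
\begin{equation}\label{rel}
\prod_{s=1}^{28}\bigl(g_s(w_1)\,g_s(w_2)\cdots g_s(w_k)\bigr)=1
\end{equation}
for every power $k$ of $p$ and all $w_1,\dots,w_k\in\F_p$. One of these maps is a bijection onto a basis of a free subgroup.
\end{prop}

\begin{proof}
Put $\Phi=\sum_lw_lX^{l-1}Y^{k-l}$. By Lemmas \ref{labels} and \ref{frob}, the labels multiplied by $\Phi$ define a $7\times7$ grid of relations. Its boundary relation is
\[
\prod_ia_i[u_i(-\tfrac72)\Phi]\ \prod_jb_j[v_j(\tfrac72)\Phi]\
\Bigl(\prod_ia_i[u_i(\tfrac72)\Phi]\Bigr)^{-1}\Bigl(\prod_jb_j[v_j(-\tfrac72)\Phi]\Bigr)^{-1}=1,
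\]
with the products taken in increasing order. We check that each of the $28$ syllables has the form $g(w_1)\cdots g(w_k)$, with $g$ independent of $k$.

A syllable with label $0$ is the $k$-th power of a generator or of its inverse, so $g$ is constant. In the first two products, the nonzero labels belong to the columns $\pm1$ and the rows $\pm2$. These have forms $(X,Y)$. A label $u$ then gives the syllable $a_i(uw_1)\cdots a_i(uw_k)$, or its analogue with $b_j$. In particular $w\mapsto a_1(u_1(-\frac72)w)$ is a bijection onto a free basis.

In the last two products, the nonzero labels belong to the columns $\pm2$ and the rows $\pm1$. These have forms $(Y,X)$, which reverses the order of the letters. Inversion reverses it again:
\[
a_i[u\Phi]^{-1}=a_i(uw_1)^{-1}\cdots a_i(uw_k)^{-1},
\]
and likewise for $b_j$.
\end{proof}

\begin{theorem}\label{counter}
There are a compact nonpositively curved cube complex with fundamental group $\Gamma$, an element $x\in\Gamma$ with conjugacy class $C$, and an element $a\in\C\Gamma$ such that
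\begin{equation}\label{growth}
\|a\|_\red\le2\sqrt p<p,\qquad\tau_C(a^kx)=p^k\quad\text{for every power $k$ of $p$.}
\end{equation}
Let $\cB\supset\C\Gamma$ be a smooth subalgebra of $C^*_r(\Gamma)$ which is a Fr\'echet algebra or an increasing union of Banach algebras, all inclusions being continuous. Then $\tau_C$ has no continuous extension to $\cB$.
\end{theorem}

\begin{proof}
Let $\Gamma=\Lambda^{28}\rtimes\langle x\rangle$, where $x$ has infinite order and
\[
x(h_1,\dots,h_{28})x^{-1}=(h_2,\dots,h_{28},h_1).
\]
This is the fundamental group of the mapping torus of the cyclic permutation of $Z^{28}$, which is a compact nonpositively curved cube complex. For $y\in\Lambda^{28}$ we have
\[
y^{-1}xy=(y_1^{-1}y_2,\ y_2^{-1}y_3,\ \dots,\ y_{28}^{-1}y_1)\,x.
\]
So $C$ consists of the elements $(h_1,\dots,h_{28})x$ with $h_1\cdots h_{28}=1$.

Put $g(w)=(g_1(w),\dots,g_{28}(w))$ and $a=\sum_{w\in\F_p}g(w)$. The $p$ elements $g(w)$ freely generate a free group, so $\|a\|_\red\le2\sqrt p$ by Haagerup's inequality \cite{Ha}. By \eqref{rel}, all $p^k$ products $g(w_1)\cdots g(w_k)x$ lie in $C$. This proves \eqref{growth}.

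Suppose that $\tau_C$ extends continuously, and fix $t$ with $2\sqrt p<t<p$. If $\cB$ is a Fr\'echet algebra, its invertible elements form an open set, so inversion is continuous. Then $\zeta\mapsto(1-\zeta a)^{-1}$ is holomorphic in $\cB$ for $|\zeta|<1/(2\sqrt p)$. Cauchy's estimates give $\tau_C(a^kx)=O(t^k)$.

If $\cB$ is an increasing union of Banach algebras, the spectra of $a$ in these algebras decrease to its spectrum in $C^*_r(\Gamma)$. By compactness, the spectral radius of $a$ is less than $t$ in one of them. Again $\tau_C(a^kx)=O(t^k)$. In both cases this contradicts \eqref{growth}.
\end{proof}

\begin{remark}
This group is torsion-free and has the rapid decay property \cite{CR}. Its action on a CAT(0) cube complex gives it an invariant coarse median of finite rank. The elements of $C$ are conjugated to $x$ by elements of linearly bounded length, namely by the partial products of the $h_s$. So these properties together do not suffice to extend $\tau_C$.
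\end{remark}

\section{Consequences}

\subsection{Traces and cyclic cocycles}

Let $|C|$ be the minimal length of an element of $C$. A class function $\tau$ is tempered in the sense of \cite[Definition 6.1]{Pu} if $\sum_C(1+|C|)^{-2n}|\tau(C)|^2<\infty$ for some $n$.

\begin{cor}\label{traces}
Let $\Gamma\in\mathcal C$, and let $\cB=\cB_\rho$ for $\rho(t)=\sqrt t$.
\begin{itemize}
\item[a)] Every tempered class function, in particular every $\tau_C$, defines a bounded trace on $\cB$.
\item[b)] Every cyclic cocycle $\varphi(g_0,\dots,g_k)$ on $\C\Gamma$ of polynomial growth which vanishes unless $g_0\cdots g_k$ lies in a given conjugacy class extends to a bounded cyclic cocycle on $\cB$.
\item[c)] A class function with $\sum_Ce^{-\varepsilon|C|}|\tau(C)|^2<\infty$ for all $\varepsilon>0$ defines a bounded trace on $\cB_\rho$ for a suitable $\rho$.
\end{itemize}
All these cocycles therefore pair with $K_*(C^*_r(\Gamma))$.
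\end{cor}

\begin{proof}
Suppose that $\sum_Ce^{-2\rho(|C|)}|\tau(C)|^2<\infty$. By \eqref{multi} with $k=0$ and Cauchy--Schwarz, $\sum_g\tau(g)b(g)$ converges absolutely and is bounded on $\cB_\rho$. It is a trace by density. This proves a). For c), take
\[
\rho(t)=\log(1+t)+\tfrac12\log\Bigl(1+\sum_{|C|\le t}|\tau(C)|^2\Bigr).
\]
Part b) follows directly from \eqref{multi} and density.
\end{proof}

Exponential weights cannot be allowed in c). Already for $\Gamma=\Z$, the class function $n\mapsto e^{\varepsilon n}$ is unbounded on every smooth Banach subalgebra containing $\C\Z$, since the generator has spectral radius one.

\begin{remark}
In \cite[Remark 6.4]{Pu}, two conditions on a fundamental group are identified as the input for Lott's arguments in \cite{Lo}: there is a smooth subalgebra, and the delocalized traces are bounded on it. Corollary \ref{traces} provides this input for all groups in $\mathcal C$. Theorem \ref{counter} shows that nonpositive curvature alone does not provide it.
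\end{remark}

\subsection{Random walks}

\begin{cor}
Let $\Gamma\in\mathcal C$, and let $\theta$ be a symmetric finitely supported probability measure on $\Gamma$. Let $S_n,S_n'$ be two independent random walks with step distribution $\theta$. Then
\[
\lim_{n\to\infty}\mathbb P(S_n\text{ is conjugate to }S_n')^{1/2n}=\|\theta\|_\red.
\]
In particular $\sup_C\mathbb P(S_n\in C)\le\|\theta\|_\red^{\,n}\,e^{o(n)}$.
\end{cor}

\begin{proof}
The probability in question is $\|\theta^n\|_\cl^2$. The upper bound follows from \eqref{multi} and \eqref{radius}. The lower bound follows from $\|\theta^n\|_\cl\ge\|\theta^n\|_2$ and Kesten's formula $\lim\|\theta^n\|_2^{1/n}=\|\theta\|_\red$.
\end{proof}

For hyperbolic groups the bound for a single class is due to de la Salle \cite{dlS}, with a polynomial error term. It fails for the group of Theorem \ref{counter} when $p\ge37$. Indeed, $b=p^{-1/2}(a+a^*)+x+x^{-1}$ is a multiple of a symmetric probability measure and has $\|b\|_\red\le6<\sqrt p$. On the other hand, $\tau_C(b^{k+1})\ge p^{k/2}$ for every power $k$ of $p$.

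\end{document}
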